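\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\topic}[1]{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem. #1.} }

\newcommand{\Lat}[1]{\mathcal L_{(#1)}}
\newcommand{\nLat}[1]{\overline{\mathcal L}_{(#1)}}
\newcommand{\Br}{\mathcal Br}
\newcommand{\Brac}[1]{\Br_{(#1)}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathfrak U}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bb}{\,|\,}

\title[Natural operations via words]{Natural operations via words:\\
a short proof of the Batanin--Berger--Markl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

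\begin{document}

\begin{abstract}
We give a short proof that the totalizations of the lattice path operad
are weakly equivalent to the brace operads, and that the operads of
natural operations on Hochschild cochains are chain models of the little
disks operad. The comparisons follow from two homotopies on words: one
erases a bar, the other copies a letter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper returns to the comparison, made by Batanin, Berger and Markl
in \cite{BBM}, of the operads acting naturally on the Hochschild cochains
of an associative algebra. They proved that, in every complexity, the
totalizations of the lattice path operad are weakly equivalent to the much
smaller brace operads \cite[Theorem~3.10]{BBM}. They concluded that the
brace operad, the Tamarkin--Tsygan operad $\T$ and the operad $\B$ of all
natural operations are chain models of the little disks operad
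\cite[Theorem~5.9]{BBM}.

Their proof runs one spectral sequence inside another, identifies a page
with tensor products of bar constructions, and uses the Eilenberg--Moore
comparison theorem. For the inclusion $\T\subset\B$ it relies on the theory
of crossed interval groups of \cite{BM}. A second route to the
totalizations starts from a homeomorphism of McClure and Smith
\cite[Proposition~12.7]{MS2}, which splits a simplex off each cosimplicial
level of the geometric realization. Batanin and Berger \cite{BB} combine it
with model category arguments. Variants of the comparison appear in
\cite{Q,S1}, and \cite{S2} gives a further approach through Reedy model
structures.

We replace these arguments by Proposition~\ref{key}, whose proof takes
less than a page. {\bf Two explicit homotopies handle all complexities,
both $\T$ and $\B$, and the normalized versions at once.}

The ingredients are old. Words as a notation for lattice paths come from
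\cite{MS1,BB}, and the use of the left inverse $\proj$ of the whiskering
from \cite{BBM}. The first homotopy is the classical extra codegeneracy of
the d\'ecalage. The second is a cone contraction, a relative of Benson's
homotopy for the sequence operad \cite[Section~2]{MS1}. Our series for the
whiskering is the one in the homological perturbation lemma. What we add is
the decomposition according to the leftmost bar, which makes these two
homotopies sufficient.

The following {\bf summary} describes the contents. Section~\ref{words}
fixes the notation. Section~\ref{weak} proves the first theorem of
\cite{BBM}, here Theorem~\ref{first}. It includes a proof that the
whiskering is an operad map, for which \cite{BBM} omits the sign
calculation. Sections~\ref{natural} and~\ref{braces} deduce the second
theorem, here Theorem~\ref{second}. Its original statement needs one
correction: two of its nine objects are not quotient operads
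(Remark~\ref{correction}). The appendix converts between sign conventions.

From the literature we use the lattice path operad and its description by
trees \cite{BB}, and the normalization theorem. For the final
identification with little disks we use, as \cite{BBM} does, the known
homotopy type of the sequence operad (Theorem~\ref{MS}). No result of
\cite{BBM} or \cite{BM} is assumed.

\medskip\noindent{\bf Convention.}
We work over $\mathbb Z$, with differentials of degree $+1$. A cochain with
$r$ arguments has degree $r$. The last two sections of \cite{BBM} use
$r-1$, which desuspends the operads; see~\ref{A3}. A weak equivalence is a
quasi-isomorphism in each arity. The \emph{span} of a set of words
consists, in each degree, of all possibly infinite linear combinations.

\section{Lattice paths as words}\label{words}

\topic{Words}
A \emph{word} $u$ of arity $n\ge0$ is a finite sequence of \emph{letters}
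$1,\dots,n$, each used at least once, and \emph{bars} $x_1,\dots,x_l$, each
used exactly once. Let $k_i+1$ be the number of occurrences of $i$, and put
\[
k=k_1+\dots+k_n,\qquad k_{<i}=k_1+\dots+k_{i-1},\qquad \deg u=l-k .
\]
The \emph{complexity} of $u$ is the largest number of changes of letter in
the subsequence formed by all occurrences of two given letters; it is $0$
if $n\le1$. A word is \emph{degenerate} if two adjacent symbols are equal
letters. It is \emph{ordered} if its bars occur in the order
$x_1,\dots,x_l$, and then we write each bar as $|$.

Fix $0\le c\le\infty$. The ordered words of complexity $\le c$ are the
elements of the coloured operad $\Lat c$ of marked lattice paths
\cite[Section~2]{BB}. The letter $i$ is a step in the $i$th direction, and
the bars record the marking. If $v=v_0\bb\cdots\bb v_{k_i(u)}$, the
composite $u\bullet_i v$ is obtained by substituting $v_0,v_1,\dots$ for
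the successive occurrences of $i$ in $u$ and renumbering the letters.

\topic{Totalizations}\label{tot}
Consider a word with $l$ bars. The coface $\delta^0$ puts a new bar $x_1$
at its beginning, $\delta^j$ replaces $x_j$ by $x_jx_{j+1}$ for
$1\le j\le l$, and $\delta^{l+1}$ puts $x_{l+1}$ at its end. The
codegeneracy $s^j$, $0\le j<l$, erases $x_{j+1}$. The other bars are
renumbered, keeping the order of their labels. These operators satisfy the
cosimplicial identities. The face $\partial^i_j$ deletes the occurrence of
$i$ that has $j$ others before it, and is zero if $k_i=0$. Put
\[
d=\partial+\sum_{j=0}^{l+1}(-1)^j\delta^j,\qquad
\partial u=-\sum_{i,j}(-1)^{\deg u+k_{<i}+j}\,\partial^i_ju .
\]
With these signs, $\partial$ anticommutes with each $\delta^j$ and $s^j$,
and deleting two letters in the two possible orders gives opposite signs.

Among the words of arity $n$ and complexity $\le c$, let
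\begin{itemize}
\item[--] $\B_{(c)}(n)$ be the span of all words, with differential $d$,
\item[--] $|\Lat c|(n)$ be the span of the ordered words, with
differential $d$,
\item[--] $\Brac c(n)$ be the span of the words without bars, with
differential $\partial$.
\end{itemize}
Below, $W$ stands for either of the first two complexes. Discarding the
words with bars is a chain map $\proj:W\to\Brac c(n)$.

The collection $|\Lat c|$ is a dg-operad. Its signs follow the Koszul rule,
with $u$ viewed as a map taking cochains of degrees $k_1,\dots,k_n$ to a
cochain of degree $l$. Thus
\[
u\circ_i v=(-1)^{k_{<i}(u)\deg v}\,u\bullet_i v ,
\]
which is zero unless $v$ has $k_i(u)$ bars. Exchanging the letters $i$ and
$i+1$ costs $(-1)^{k_ik_{i+1}}$, and the unit is
$1+1\bb1+1\bb1\bb1+\cdots$.

\topic{Normalizations}\label{nor}
The span $D\subset W$ of the degenerate words is stable under $\partial$,
$\delta^j$ and $s^j$. The simplicial normalization of $W$ is
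$\Nor(W)=W/D$, and $\Nor(\Brac c)$ is defined in the same way. The full
normalization is
\[
\overline W=P/D,\qquad P=\{z\in W:\ s^jz\in D\text{ for all }j\}.
\]
For $W=|\Lat c|$ it is denoted by $|\nLat c|$.

View $s^j$ as the unary word $1\bb\cdots\bb11\bb\cdots\bb1$. Then the
degenerate words are the composites $u\bullet_i s^j$, and
$s^jv=s^j\bullet_1v$. By associativity, $P$ is a suboperad of $|\Lat c|$
and $D$ is an ideal in $P$. This gives the operad structure of $|\nLat c|$.

The normalization theorem says that the normalized and un-normalized
complexes of a simplicial or cosimplicial abelian group are naturally chain
homotopy equivalent (\cite[III.2.1, III.2.4]{GJ} and its dual). Natural
homotopies are compatible with the other differentials and extend to
products. Hence
\begin{equation}\label{norm}
\pi:\Brac c\twoheadrightarrow\Nor(\Brac c)
\quad\text{and}\quad
\overline W\hookrightarrow\Nor(W)
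\quad\text{are quasi-isomorphisms.}
\end{equation}

\section{Weak equivalences}\label{weak}

\begin{proposition}\label{key}
The maps $\proj:W\to\Brac c(n)$ and $\proj:\Nor(W)\to\Nor(\Brac c)(n)$ are
quasi-isomorphisms.
\end{proposition}

\begin{proof}
We show that the kernel $K$ of the first map, spanned by the words with at
least one bar, is acyclic.

\emph{Step 1: erasing a bar.} Put $d'=d-\delta^0$, and let $s^0$ be zero on
words without bars. The identities $\delta^{j+1}\delta^0=\delta^0\delta^j$
for $j\ge0$, $s^0\delta^0=s^0\delta^1=\id$, and
$s^0\delta^{j+1}=\delta^js^0$ for $j\ge1$ give
\[
d\delta^0=-\delta^0d',\qquad s^0d'+d's^0=-\id ,
\]
and show that $\delta^0$ is injective. So $(W,d')$ is a contractible
complex, and so is the subcomplex $L=\delta^0W$ of $K$, spanned by the
words that begin with $x_1$. It remains to treat $K/L$, on which $d=d'$.

\emph{Step 2: the leftmost bar.} Let $N$ be the span of the words whose
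leftmost bar is one of $x_2,x_3,\dots$. The cofaces $\delta^j$, $j\ge1$,
and the deletion of letters preserve both $N$ and the span of all other
words. So $N$ is a direct summand of $(W,d')$, hence contractible, and
\[
K/L=M\oplus N
\]
as complexes. Here $M$ is spanned by the words $u=a\,i\,x_1\,b$, where $a$
is a string without bars, $i$ is a letter and $b$ is any string. We call
$a\,i$ the \emph{prefix} of $u$.

\emph{Step 3: copying a letter.} Define $h:M\to M$ by
\[
h(a\,i\,x_1\,b)=\pm\,a\,i\,x_1\,i\,b ,
\]
with the sign that $\partial$ attaches to the deletion of the new letter.
This does not change the complexity. Expand $(dh+hd)(u)$. Deleting the new
letter gives $u$. A letter of $b$ can be deleted from $h(u)$ if and only if
it can be deleted from $u$, because $i$ also occurs in the prefix. The two
resulting terms cancel, since deletions anticommute. Every other nonzero
term has either more bars than $u$, or as many bars and a shorter prefix.
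Call the sum of these terms $-R(u)$, so that
\[
dh+hd=\id-R .
\]
In each degree there are finitely many words with at most $l$ bars, so none
of them occurs in the image of $R^m$ for large $m$. Thus $\sum_{m\ge0}R^m$
converges and inverts $\id-R$. The complex $M$ has a null-homotopic
automorphism, so it is acyclic.

The operators $\delta^0$, $s^0$, $h$ and the decomposition in Step~2 all
preserve degenerate words. The same proof therefore applies to $W/D$.
\end{proof}

\topic{Whiskering}
To \emph{whisker} an ordered word $u$ at an occurrence of the letter $i$ is
to replace that occurrence by $i\bb i$. If it is preceded by $j$
occurrences of $i$ and by $b$ bars, we put
\[
\theta=\deg u+k_{<i}+j+b .
\]
A word is \emph{whiskered} if each of its bars stands between two equal
letters. Such a word arises by repeated whiskering from a unique word
without bars. Call $z=\sum z_uu\in|\Lat c|(n)$ \emph{coherent} if it
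involves only whiskered words, and $z_{u'}=(-1)^\theta z_u$ whenever $u'$
arises from $u$ by one whiskering. A coherent element is determined by
$\proj z$.

\begin{proposition}\label{whisk}
Each $p\in\Brac c(n)$ is the projection of a unique coherent element
$w(p)$. The map $w$ is a chain map, and its image is a suboperad of
$|\Lat c|$.
\end{proposition}

\begin{proof}
Take the free algebra on odd generators $e_1,\dots,e_n,t$, completed with
respect to $t$. Let $d_0$ be the odd derivation with $d_0e_i=1$ and
$d_0t=-t^2$, and put $\nabla=d_0+[t,-]$. Read $i$ as $e_i$ and $|$ as $t$.
After the change of signs in~\ref{A1}, $d$ becomes $\nabla$ modulo the
monomials that lack some $e_i$. Coherence then says that replacing $e_i$ by
$e_ite_i$ reverses the sign of the coefficient.

For $e=e_i$ put $g=1+te$ and $\tilde e=eg^{-1}=e-ete+etete-\cdots$. Since
$d_0g=-tg$, we have $d_0\tilde e=g^{-1}-\tilde et$, and therefore
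\[
\nabla\tilde e=g^{-1}+t\tilde e=(1+te)g^{-1}=1 .
\]
So the substitution $e_i\mapsto\tilde e_i$ in monomials without $t$
intertwines $d_0$ and $\nabla$. It preserves the set of letters used and
the complexity. It thus defines a chain map $w$ with coherent values, and
$\proj\circ w=\id$.

The operad unit is coherent. Exchanging the letters $i$ and $i+1$ preserves
coherence, since it changes $\theta$ by the amount by which the whiskering
changes $k_ik_{i+1}$.

It remains to compose coherent elements. If $u$ and $v$ are whiskered, so
is $y=u\bullet_iv$. Let $y'$ arise by whiskering $y$ at one occurrence,
with exponent $\theta$. If this occurrence comes from $u$, whisker $u$
there. If it comes from the block $v_r$, whisker $v$ there, and whisker $u$
at the occurrence of $i$ that $v_r$ replaces. This is a bijection between
the factorizations of $y$ and of $y'$ into whiskered words; its inverse
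removes the new bar in the same way. Let $\theta_u$, $\theta_v$ be the
exponents of these whiskerings. The signs agree in all three cases.
\begin{itemize}
\item[--] For a letter of $u$ smaller than $i$, we have
$\theta=\theta_u+\deg v$, and the Koszul exponent $k_{<i}(u)\deg v$ grows
by $\deg v$.
\item[--] For a letter of $u$ larger than $i$, we have $\theta=\theta_u$,
because $k(v)-k_i(u)=-\deg v$.
\item[--] For a letter $a$ in $v_r$, we have
$\theta_u=\deg u+k_{<i}(u)+r+b$ and $\theta_v=\deg v+k_{<a}(v)+j+r$, so
$\theta_u+\theta_v=\theta+2r$.
\end{itemize}
In the last two cases the Koszul exponent does not change. Hence a
composite of coherent elements is coherent.
\end{proof}

The map $w$ is the whiskering of \cite{BBM}. It makes $\Brac c$ a dg-operad,
with $p\circ_iq=\proj(w(p)\circ_iw(q))$, which is the composition used
there. Erasing a bar of a whiskered word makes it degenerate, so $w$ takes
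values in $P$. Moreover, a whiskering of $p$ is degenerate if and only if
$p$ is. Hence the degenerate words span the ideal $w^{-1}(D)$ of $\Brac c$.
So $\pi:\Brac c\to\Nor(\Brac c)$ and the induced map
$w:\Nor(\Brac c)\to|\nLat c|$ are maps of dg-operads.

\begin{theorem}\label{first}
For every $0\le c\le\infty$, the maps
\[
|\Lat c|\xleftarrow{\ w\ }\Brac c\xrightarrow{\ \pi\ }\Nor(\Brac c)
\xrightarrow{\ w\ }|\nLat c|
\]
are weak equivalences of dg-operads.
\end{theorem}

\begin{proof}
The map $\pi$ is a weak equivalence by \eqref{norm}. Each $w$ is a section
of $\proj$, which is a weak equivalence by Proposition~\ref{key} and, in
the normalized case, \eqref{norm}.
\end{proof}

This proof applies to any choice of signs that makes $w$ a chain map.

\section{Natural operations}\label{natural}

\topic{Operations as words}
The operad $\B$ is spanned by the formal multilinear expressions in
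Hochschild cochains $f_1,\dots,f_n$ and arguments $a_1,\dots,a_l$, built
with the help of an associative product and its unit. These are the trees
of \cite[Section~4]{BBM}. Composition is insertion, and the differential is
induced by the Hochschild differential. The suboperad $\T$ is spanned by
the expressions whose arguments occur in order.

In such an expression, replace $a_j$ by $x_j$ and drop the units. Replace
the opening bracket, the commas and the closing bracket of $f_i$ by the
letter $i$, using a single $i$ if $f_i$ has no arguments. For example,
\[
a_2\,f_1(f_2(a_1),1)\ \longmapsto\ x_2\,1\,2\,x_1\,2\,1\,1 .
\]
The words obtained are those in which the brackets of different cochains do
not cross, that is, the words of complexity $\le2$. For ordered words this
is an isomorphism of coloured operads \cite[Proposition~2.14]{BB}. In
general the labels of the arguments are carried along, and the Hochschild
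cofaces become the operators of~\ref{tot}. Thus
\[
\T=|\Lat2|,\qquad \B=\B_{(2)} .
\]

A word is degenerate exactly when some cochain receives the unit as an
argument (a \emph{stub}). The operations that do not involve the unit form
a dg-suboperad $\widehat\B$, spanned by the nonempty nondegenerate words,
and $\widehat\T=\widehat\B\cap\T$. The associativity argument of~\ref{nor}
shows that $\overline\B$, like $\overline\T=|\nLat2|$, is a dg-operad.

\begin{remark}\label{correction}
In \cite{BBM,BM} the projections of $\T$ and $\B$ onto $\Nor(\T)$ and
$\Nor(\B)$ are said to be operad maps. This cannot hold, because $D$ is not
an ideal. The word $11$, the operation $f\mapsto f(1)$, is degenerate. The
word $\bb1$ is the operation sending a $0$-cochain $g$ to $a\mapsto ag$.
Their composite is the nondegenerate word $1$.

We therefore treat $\Nor(\T)$ and $\Nor(\B)$ as dg-collections. The operads
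acting on normalized cochains are their subcollections $\overline\T$ and
$\overline\B$, which we include in Theorem~\ref{second}. In positive
arities, $\Nor(\T)$ and $\Nor(\B)$ do inherit operad structures from
$\widehat\T$ and $\widehat\B$, to which they are isomorphic there.
Theorem~\ref{first} is not affected.
\end{remark}

\section{Braces and little disks}\label{braces}

Let $\Br\subset\T$ be the suboperad generated by the unit of the algebra,
the cup product and the braces. Put $\widehat\Br=\widehat\B\cap\Br$, and
let $\Nor(\Br)$ be the image of $\Br$ in $\Nor(\B)$.

\begin{lemma}\label{gen}
The whiskering is an isomorphism $\Brac2\cong\Br$.
\end{lemma}

\begin{proof}
Up to sign, the generators of $\Br$ are the images under $w$ of the empty
word, of $12$, and of the words $1213\cdots1n1$; see~\ref{A3}. We show that
these words generate $\Brac2$. Write a nonempty word $p$ as
$i\,p_1\,i\cdots i\,p_r\,i\,p'$ with $r=k_i\ge0$. As the complexity is
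$\le2$, no two of the possibly empty words $p_1,\dots,p_r,p'$ share a
letter. Composition at a letter occurring once is, up to sign, plain
substitution. So $p$ is, up to sign and renumbering, the cup product of the
brace $i\{p_1,\dots,p_r\}$ with $p'$. Induction on the length finishes the
proof.
\end{proof}

Let $\mathcal D$ be the little disks operad, which is weakly equivalent to
the operad of little $2$-cubes. We quote the following result.

\begin{theorem}[McClure--Smith {\cite[2.15, 3.3, 3.5]{MS1}}]\label{MS}
Consider the sequence operations $\langle p\rangle$ on normalized singular
cochains, where $p$ runs over the nondegenerate words without bars of
complexity $\le2$. They form a basis of a dg-operad $\mathcal S_2$ of
natural cochain operations, which is weakly equivalent to the operad
$C_{-*}(\mathcal D)$ of singular chains.
\end{theorem}

The operations $\langle p\rangle$ are recalled in~\ref{A2}, where we check
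that $w(p)$ acts as $\pm\langle p\rangle$. So
$\Nor(\Brac2)\cong\mathcal S_2$ as dg-operads.

Let $\U$ be the functor that replaces the component of arity $0$ by zero.
The objects introduced above form the commutative diagram
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\Nor(\Br)&\hookrightarrow&\Nor(\T)&\hookrightarrow&\Nor(\B)\\
{\scriptstyle\pi}\uparrow&&{\scriptstyle\pi}\uparrow&&{\scriptstyle\pi}\uparrow\\
\Br&\hookrightarrow&\T&\hookrightarrow&\B\\
{\scriptstyle\iota}\uparrow&&{\scriptstyle\iota}\uparrow&&{\scriptstyle\iota}\uparrow\\
\widehat\Br&\hookrightarrow&\widehat\T&\hookrightarrow&\widehat\B
\end{array}
\]
in which the maps $\iota$ are inclusions. All arrows that do not involve
$\Nor(\T)$ or $\Nor(\B)$ are maps of dg-operads.

\begin{theorem}\label{second}\leavevmode
\begin{enumerate}
\item All arrows between objects of the two upper rows are weak
equivalences, and so are the arrows of the bottom row. After applying $\U$,
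all arrows are weak equivalences.
\item The dg-operads $\Br$, $\T$, $\B$, $\Nor(\Br)$, $\overline\T$ and
$\overline\B$ are weakly equivalent to $C_{-*}(\mathcal D)$. The same holds
for $\Nor(\T)$ and $\Nor(\B)$ as dg-collections.
\item The dg-operads of the bottom row, as well as $\U\Nor(\T)$ and
$\U\Nor(\B)$, are weakly equivalent to $\U C_{-*}(\mathcal D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{key} and Lemma~\ref{gen}, $\proj$ is a weak equivalence
from each object of the middle row to $\Brac2$, and from each object of the
top row to $\Nor(\Brac2)$. The arrows between these objects cover either an
identity or $\pi:\Brac2\to\Nor(\Brac2)$, so they are weak equivalences.

In positive arities the three composites $\pi\iota$ are isomorphisms. For
the left one, recall that whiskering preserves nondegeneracy. So all arrows
are quasi-isomorphisms in these arities. In arity $0$ we have
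$\widehat\Br(0)=0$, while $\widehat\T(0)$ and $\widehat\B(0)$ are the
acyclic kernels $K$ of Proposition~\ref{key}. This proves (1).

By (1) and \eqref{norm}, the operad maps
$\Nor(\Br)\to\overline\T\to\overline\B$ are weak equivalences too. Now (2)
follows from $\Nor(\Br)\cong\mathcal S_2$ and Theorem~\ref{MS}, and (3)
from $\widehat\Br\cong\U\Nor(\Br)$.
\end{proof}

\appendix
\section{Signs}

All congruences below are modulo $2$.

\topic{Monomials}\label{A1}
Order the symbols by $|<1<\dots<n$, and let $\operatorname{inv}(u)$ be the
number of inversions of an ordered word $u$. In Proposition~\ref{whisk}, we
identify $u$ with $(-1)^{\epsilon(u)}$ times its monomial, where
\[
\epsilon(u)=\operatorname{inv}(u)+\binom{k+1}2+\sum_i i\,k_i .
\]
Insert a new symbol after the first $m$ symbols of $u$. Modulo $2$,
$\operatorname{inv}$ changes by $m$, plus the number of smaller symbols in
$u$, plus the number of equal symbols before the new one. So $\epsilon$
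changes by
\[
\begin{array}{ll}
m+b&\text{for a bar preceded by $b$ bars,}\\
m+\deg u+k_{<i}+j&\text{for a letter $i$ preceded by $j$ occurrences of $i$.}
\end{array}
\]
The derivation $\nabla$ deletes a letter that follows $m$ symbols with the
sign $(-1)^m$. It inserts a bar after $m$ symbols with the sign $(-1)^m$ at
the beginning or just after a bar, and with the sign $-(-1)^m$ at the end.
By the two rules, these become the signs of $d$ in~\ref{tot}. Applying the
rules in turn shows that one whiskering changes $\epsilon$ by
\[
(m+b)+\bigl((m+1)+(\deg u+1)+k_{<i}+(j+1)\bigr)\equiv\theta+1 .
\]
This gives the stated form of coherence.

\topic{Sequence operations}\label{A2}
An ordered word $u$ acts on singular cochains by
\[
u(f_1,\dots,f_n)(\sigma)=\prod_i f_i(\sigma\circ\phi_i),
\]
where $\phi_i:[k_i]\to[l]$ records the number of bars before each
occurrence of $i$. Substitution of words composes the maps $\phi_i$, so the
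dg-operad $|\nLat c|$ acts on normalized cochains.

For $p=p_1\cdots p_m$, the operation $\langle p\rangle$ is a signed sum
over overlapping partitions, that is, over the words $u$ obtained from $p$
by repeated whiskering. Suppose that $\alpha_q$ bars of $u$ were grown at
$p_q$. For $i=p_q$ put $\tau_q=k_{<i}(p)+\#\{r<q:p_r=i\}$. By
\cite[2.9, 2.10]{MS1}, the sign of $u$ has the exponent
\[
\sum_{q<r,\ p_q>p_r}\alpha_q\alpha_r+\sum_q\alpha_q\tau_q+(m-n)
+\binom{k+1}2+\binom{l+1}2 .
\]
The binomials account for two conventions of \cite{MS1}. One is the Koszul
sign in evaluating $f_1\otimes\dots\otimes f_n$. The other is their
coboundary, which becomes $\sum(-1)^j\delta^j$ after cochains of degree $r$
are rescaled by $(-1)^{r(r+1)/2}$.

Raise $\alpha_q$ by one, whiskering the first letter that comes from $p_q$.
The binomials change by $k+l\equiv\deg u$. The two sums change by
\[
\tau_q+\sum_{r<q,\ p_r>i}\alpha_r+\sum_{r>q,\ p_r<i}\alpha_r
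\ \equiv\
\tau_q+\sum_{p_r<i}\alpha_r+\sum_{r<q,\ p_r=i}\alpha_r+\sum_{r<q}\alpha_r ,
\]
and the right side is $k_{<i}(u)+j+b$. The total change is $\theta$, so
$w(p)$ acts as $\pm\langle p\rangle$.

\topic{Cup product and braces}\label{A3}
In \cite[Sections~4 and~5]{BBM}, a cochain with $r$ arguments has degree
$r-1$ and differential $(-1)^{r+1}\sum(-1)^j\delta^j$. One passes to this
convention by the rescaling of~\ref{A2} and an operadic desuspension. Up to
a sign depending only on arity and degree, the coefficient of a word is
multiplied by $(-1)^\gamma$, where
\[
\gamma=\binom{l+1}2+\sum_i\binom{k_i+1}2+\sum_i(n-i)k_i .
\]
Whiskering at $i$ changes $\gamma$ by $l+k_i+n-i$. So the exponent $\theta$
is replaced by
\[
\theta'=\sum_{a>i}(k_a-1)+b-j .
\]

In that convention the cup product is the sum of the words obtained by
whiskering $12$, with sign exponent $k_1(k_2-1)$. Here $b-j$ is $0$ at the
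letter $1$ and $k_1$ at the letter $2$.

The brace is the sum of the words obtained by whiskering $1213\cdots1n1$,
with Koszul exponent $\sum_{a\ge2}(k_a-1)b_a$, where $b_a$ is the number of
bars before the first $a$. Here $b-j=b_i$ at a letter $i\ge2$, and
$b-j=\sum_{a=2}^r(k_a-1)$ at a letter $1$ preceded by $2,\dots,r$ and by no
larger letter.

In each case a whiskering changes the exponent by $\theta'$ modulo $2$. So
the cup product and the braces are coherent, as claimed in Lemma~\ref{gen}.

\end{document}
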